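\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}
\title{\bf Large-data global regular solutions with positive temperature in 2d thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the minimal nonlinear system of thermoelasticity in two space dimensions has a unique global regular solution with positive temperature for initial data of any size. The body is a torus or a smooth bounded domain with slip boundary conditions. For this system such a result was known only in dimension one, or for small data. The problem is energy-critical. We rule out concentration of heat by means of an energy identity weighted with the time integral of the temperature, combined with a localized entropy balance. On the torus, and for curl-free slip, we also show that the temperature and the potential part of the displacement converge to equilibrium exponentially.
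\end{abstract}

\section{Introduction}
This paper concerns the minimal hyperbolic-parabolic system of thermoelasticity in the plane. We show that its regular solutions never develop singularities, however large the data are.

Let $\Omega$ be a flat torus $\R^2/(\ell_1\mathbb Z\times\ell_2\mathbb Z)$, or a bounded domain in $\R^2$ with smooth boundary and outer normal $n$. On the torus all boundary terms and conditions are omitted. We write $n^\perp=(-n_2,n_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. For $\alpha,\beta>0$ let
\[
Lu=-\alpha\nabla\dv u-\beta\nabla^\perp\curl u
\]
be the Lam\'e operator, so that $L=-\Delta$ if $\alpha=\beta=1$. The displacement $u$ and the temperature $\theta$ are to satisfy
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+Lu=\mu\nabla\theta,&\text{in }(0,T)\times\Omega,\\
\theta_t-\Delta\theta=\mu\theta\dv u_t,&\text{in }(0,T)\times\Omega,\\
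u\cdot n=0,\quad \beta\curl u+\gamma\,u\cdot n^\perp=0,\quad\partial_n\theta=0,&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=v_0,\quad\theta(0,\cdot)=\theta_0,
\end{cases}
\end{equation}
where $\mu\in\R$ and $\gamma\in C^\infty(\partial\Omega)$. On $V=\{\phi\in H^1(\Omega;\R^2):\phi\cdot n=0\text{ on }\partial\Omega\}$ we define
\[
a(\phi,\psi)=\io(\alpha\dv\phi\dv\psi+\beta\curl\phi\curl\psi)\,dx+\int_{\partial\Omega}\gamma\,\phi\cdot\psi\,dS.
\]
We assume throughout that the elastic energy is nonnegative, i.e.\ $a(\phi,\phi)\ge0$ on $V$. This holds if $\gamma\geq0$, and also for a frictionless wall (see Section \ref{sec2}). We denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$, and by $f_B$ the mean value of $f$ over a set $B$.

The basic a priori bound is the energy balance.
\begin{prop}\label{energy}
Along regular solutions of \eqref{eq} the quantity
\begin{equation}\label{balance}
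E=\frac12\|u_t\|_2^2+\frac12a(u,u)+\io\theta\,dx
\end{equation}
is constant.
\end{prop}
\begin{proof}
Testing the first equation with $u_t$ shows that the first two terms have the derivative $-\mu\io\theta\dv u_t\,dx$. By the second equation, the last term has the opposite derivative.
\end{proof}

We work with the following solutions. Let $D(L)$ consist of those $u\in H^2(\Omega;\R^2)\cap V$ for which $\beta\curl u+\gamma u\cdot n^\perp=0$ on $\partial\Omega$, and let $H^2_N=\{f\in H^2(\Omega):\partial_nf=0\}$.
\begin{defi}\label{def}
A pair $(u,\theta)$ is a solution of \eqref{eq} on $[0,T]$ if:
\begin{itemize}
\item The data satisfy $u_0\in D(L)$, $v_0\in V$, $\theta_0\in H^1(\Omega)$ and $\theta_0\ge\tilde\theta$ for some constant $\tilde\theta>0$.
\item The functions $u$ and $\theta$ have the regularity
\begin{align*}
u&\in C([0,T];D(L))\cap C^1([0,T];V)\cap C^2([0,T];L^2),\\
\theta&\in X_T:=C([0,T];H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;L^2).
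\end{align*}
\item The equations hold almost everywhere and the initial values are attained.
\end{itemize}
\end{defi}
Our main result reads as follows.
\begin{tw}\label{main}
For every $\mu\in\R$, every $T>0$ and all data as in Definition \ref{def}, problem \eqref{eq} has exactly one solution on $[0,T]$. Its temperature is bounded from below by a positive constant on $[0,T]\times\Omega$. Moreover,
\[
\|u(t)\|_{H^2}+\|u_t(t)\|_{H^1}+\|\theta(t)\|_{H^1}\le C_1e^{C_2t}
\]
with constants independent of $T$.
\end{tw}
If $\gamma=0$, we can also describe the long-time behavior. Let $\Pi$ be the $L^2$-orthogonal projection onto $\nabla H^1(\Omega)$.
\begin{tw}\label{asym}
Let $\mu\ne0$, and let $\Omega$ be a torus or $\gamma=0$. Put
\[
\theta_\infty=\frac1{|\Omega|}\Big(\frac12\|\Pi v_0\|_2^2+\frac\alpha2\|\dv u_0\|_2^2+\io\theta_0\,dx\Big).
\]
For every solution there are $c,C>0$ such that for all $t\geq0$ we have $\theta(t,\cdot)\ge c$ and
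\[
\|\Pi u(t)\|_{H^2}+\|\Pi u_t(t)\|_{H^1}+\|\theta(t)-\theta_\infty\|_{H^1}\le Ce^{-ct}.
\]
The remaining part $w=u-\Pi u$ solves the free equation $w_{tt}+Lw=0$.
\end{tw}

The one-dimensional version of Theorem \ref{main} is the main theorem of Bies and Cie\'slak \cite{BC}. It is a special case of ours: extend $u$ oddly and $\theta$ evenly to a circle, regard them as functions on a torus which do not depend on $x_2$, and note that uniqueness preserves these symmetries. In dimension one, convergence to equilibrium and its rate were obtained in \cite{BC2,CJS}, rough data were treated in \cite{W1,W2,W3,Exp}, and more general constitutive laws in \cite{Cond}. For the general model of \cite{Sl} one has global regular solutions near equilibrium, while large solutions of some quasilinear models blow up \cite{DH}.

Much less is known in higher dimensions. Cie\'slak, Muha and Trifunovi\'c \cite{CMT} constructed global weak solutions with a defect measure. Whether singularities form in dimensions two and three was asked in \cite[Section 6]{BC}, for a clamped body. The results closest to ours are those of Bies, Cie\'slak, Fuest, Lankeit, Muha and Trifunovi\'c \cite{Six} on the torus, and of Bies \cite{Bies} on convex domains with $\gamma=0$. Both papers, in dimensions two and three, prove global regularity and convergence to equilibrium provided that a functional comparable to
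\[
\|\nabla v_0\|_2^2+\|\Delta u_0\|_2^2+\io\frac{|\nabla\theta_0|^2}{\theta_0}\,dx
\]
is small. For large data \cite{Six} gives local solutions. In dimension two, Theorems \ref{main} and \ref{asym} remove the smallness and the convexity, and add an exponential rate. The large-data results of \cite{MG} and \cite{W4} concern different systems, containing the term $-\Delta u_{tt}$ and a viscosity, respectively. We do not settle the clamped problem or the three-dimensional one; see Section \ref{sec7}.

Let us describe the method. On short time intervals the term $Lu$ is a perturbation. Without it, the system for $(u_t,\theta)$ has a parabolic scaling which in dimension two preserves the energy. We do not use the Fisher information. Instead, we weight the local energy balance with $e^{-2A}$, where $A(t,x)=\int_t^{t_0}\theta(t',x)\,dt'$. This gives a scale-invariant space-time bound for arbitrary energy (Lemma \ref{weighted}). It follows that below any point $(t_0,x_0)$ most parabolic cylinders contain little heat. If heat is nevertheless concentrated at $(t_0,x_0)$, it must have been released from kinetic energy stored nearby. Testing the entropy equation with a function built from $A$, we show that such stored energy forces $\log\theta$ to have been growing rapidly. The second law of thermodynamics limits this growth (Proposition \ref{nonconc}), and this closes an estimate for the higher derivatives.

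Several ingredients are borrowed. The entropy bound comes from \cite{CMT}, and the use of the Helmholtz decomposition from \cite{Six,Bies}. The weight is in the spirit of Alinhac's ghost weight \cite{Al}. The level set estimate for $\log\theta$ follows an idea of Moser \cite{Mo}. The passage from small local mass to regularity is modelled on Struwe's argument \cite{St}.

Section \ref{sec2} discusses the model and Section \ref{sec3} contains the estimates. Theorem \ref{main} is proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{asym} in Section \ref{sec6}. We close the introduction with the classical inequalities that we need. Let $\Omega_r(x)=\Omega\cap B(x,r)$.
\begin{lem}\label{ineq}
There are $r_0\in(0,\frac13)$ and $C>0$, depending only on $\Omega$, such that for $x\in\overline\Omega$, $0<r\le r_0$, $B=\Omega_r(x)$, $q\ge1$ and $f\in H^1(\Omega)$ we have $|B|\ge r^2/C$ and
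\begin{align}
\|f-f_B\|_{L^q(B)}&\le C\sqrt q\,r^{2/q}\|\nabla f\|_{L^2(B)},\label{PS}\\
\int_Be^{qf}dx&\le Cr^2\exp\big(qf_B+Cq^2\|\nabla f\|_{L^2(B)}^2\big),\label{Tr}\\
\|f\|_{L^3(B)}^3&\le C\|f\|_{L^1(B)}\|\nabla f\|_{L^2(B)}^2+Cr^{-4}\|f\|_{L^1(B)}^3,\label{GN}\\
|f_B-f_\Omega|&\le C\sqrt{\log(1/r)}\,\|\nabla f\|_2.\label{logr}
\end{align}
\end{lem}
Indeed, for small $r_0$ the set $B$ is star-shaped with respect to a disc of radius $r/8$. So the rescaled sets $B/r$ are uniformly Lipschitz, and \eqref{PS}--\eqref{GN} are the Sobolev--Poincar\'e, Trudinger and Gagliardo--Nirenberg inequalities (cf.\ \cite[Chapter 7]{GT}). For \eqref{logr}, use $|f_B-f_\Omega|\le|B|^{-1/q}\|f-f_\Omega\|_q\le C\sqrt q\,r^{-2/q}\|\nabla f\|_2$ with $q=\log(1/r)$.

\section{Physical derivation}\label{sec2}
We recall briefly where \eqref{eq} comes from; see \cite{CMT,Bies} for details. Let $\mathbf e$ be the symmetric gradient of $u$, and take the free energy
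\[
\beta|\mathbf e|^2+\tfrac12(\alpha-2\beta)(\dv u)^2+\mu\theta\dv u+\theta-\theta\log\theta.
\]
The stress is then $\mathbb S=2\beta\mathbf e+((\alpha-2\beta)\dv u+\mu\theta)I$ and the entropy is $\log\theta-\mu\dv u$. With unit density and Fourier's law with unit conductivity, the balances of momentum and energy become the two equations in \eqref{eq}.

The boundary conditions describe an insulated body which slides along a rigid wall. If $u\cdot n=0$ and $\varkappa$ is the curvature of $\partial\Omega$, the tangential traction equals $\beta\curl u-2\beta\varkappa\,u\cdot n^\perp$. So a wall which resists sliding with stiffness $\gamma_0\ge0$ corresponds to $\gamma=\gamma_0-2\beta\varkappa$, and $\gamma_0=0$ is the frictionless wall. In this case
\[
a(u,u)=\io\big(2\beta|\mathbf e|^2+(\alpha-2\beta)(\dv u)^2\big)dx+\int_{\partial\Omega}\gamma_0|u|^2dS,
\]
which is nonnegative if $\alpha\geq\beta$.

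We record the properties of $L$ used below. If $\psi\in H^2_N$, then $\nabla\psi\in V$. Let $\xi$ be a smooth extension of $\gamma n^\perp$ to $\overline\Omega$. For $\phi\in V$, Stokes' theorem gives
\begin{equation}\label{bdry}
\Big|\int_{\partial\Omega}\gamma\,\phi\cdot\nabla\psi\,dS\Big|=\Big|\io\nabla^\perp(\phi\cdot\xi)\cdot\nabla\psi\,dx\Big|\le C\|\phi\|_{H^1}\|\nabla\psi\|_2.
\end{equation}
Moreover, $L$ with domain $D(L)$ is the self-adjoint operator associated with the form $a$ on $V$, and
\begin{equation}\label{ell}
\|\phi\|_{H^1}^2\le C\big(a(\phi,\phi)+\|\phi\|_2^2\big),\qquad\|u\|_{H^2}\le C\big(\|Lu\|_2+\|u\|_2\big)
\end{equation}
for $\phi\in V$, $u\in D(L)$. This follows from the standard estimate
\[
\|\phi\|_{H^{j+1}}\le C(\|\dv\phi\|_{H^j}+\|\curl\phi\|_{H^j}+\|\phi\|_2),\qquad\phi\in V,\ j=0,1,
\]
and the trace inequality. Indeed, if $a(u,\cdot)$ is bounded on $L^2$, then testing with $\nabla\psi$ and using \eqref{bdry} shows that $\dv u\in H^1$. The equation then gives $\curl u\in H^1$.

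Finally, for $\mu=0$ the system is linear and decoupled, and Theorem \ref{main} is classical. For $\mu\neq0$ we replace $(u,\theta)$ by $(-\mu u,\mu^2\theta)$. Hence \emph{from now on $\mu=-1$}. With $v=u_t$ and $p=\dv v$ the equations are
\begin{equation}\label{sys}
v_t+\nabla\theta=-Lu,\qquad\theta_t-\Delta\theta=-\theta p.
\end{equation}

\section{A priori estimates}\label{sec3}
In this section $(u,\theta)$ is a solution on $[0,T]$ whose temperature has a positive lower bound. We shall see in Section \ref{sec4} that every solution has this property. The regularity in Definition \ref{def} suffices for all the computations, and differential inequalities are meant for almost every $t$.

The function $\tau=\log\theta$ belongs to $X_T$ and satisfies
\begin{equation}\label{tau}
\tau_t=\Delta\tau+|\nabla\tau|^2-\dv v.
\end{equation}
Let $D(t)=\|\nabla\tau(t)\|_2^2$. Integrating \eqref{tau} and using $\tau\le\theta$, we get
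\begin{equation}\label{entropy}
\ddt\io\tau\,dx=D,\qquad\int_0^TD\,dt\le S:=E-\io\log\theta_0\,dx.
\end{equation}
The density $e=\theta+\frac12|v|^2$ satisfies
\begin{equation}\label{loc}
e_t=\dv(\nabla\theta-\theta v)-v\cdot Lu,
\end{equation}
and the flux $\nabla\theta-\theta v$ is tangent to $\partial\Omega$.

We begin with the weighted estimate.
\begin{lem}\label{weighted}
Let $I=[t_0-s,t_0]\subset[0,T]$ and $\int_I\|Lu\|_2\,dt\le1$. For $t\in I$ put
\[
A(t,x)=\int_t^{t_0}\theta(t',x)\,dt',\qquad\omega(t)=\io e^{-2A}\theta\,(\theta+|v|^2)\,dx.
\]
There is $C_0$ depending only on $E$ such that
\[
\sup_{t\in I}\|\nabla A(t)\|_2+\int_I\omega\,dt\le C_0.
\]
\end{lem}
\begin{proof}
Integration of the first equation in \eqref{sys} gives
\begin{equation}\label{gradA}
v(t_0)=v(t)-\nabla A(t)-\int_t^{t_0}Lu\,dt'.
\end{equation}
Together with \eqref{balance}, this bounds $\nabla A$. Let $W=e^{-2A}\le1$. Then $W_t=2\theta W$ and $\nabla W=-2W\nabla A$, so by \eqref{loc}
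\begin{align*}
\ddt\io We\,dx&=\io W\big(2\theta e+2\nabla A\cdot\nabla\theta-2\theta v\cdot\nabla A-v\cdot Lu\big)dx,\\
\ddt\io W|\nabla A|^2dx&=\io W\big(2\theta|\nabla A|^2-2\nabla A\cdot\nabla\theta\big)dx.
\end{align*}
In the sum the terms containing $\nabla\theta$ cancel, and we obtain
\[
\ddt\io W(e+|\nabla A|^2)\,dx=\io W\theta\Big(2\theta+\frac12|v|^2+\frac12|v-2\nabla A|^2\Big)dx-\io Wv\cdot Lu\,dx.
\]
The differentiated quantity is nonnegative, and at $t=t_0$ it is at most $E$ because $A(t_0)=0$. Hence $\frac12\int_I\omega\,dt\le E+\sqrt{2E}$.
\end{proof}

The next proposition is the core of the paper. It bounds from below the scale on which a given amount of heat can concentrate.
\begin{prop}\label{nonconc}
For every $\epsilon>0$ there are $\eta\in(0,1]$ and $C_\epsilon\ge1$, depending only on $\epsilon,E,S,\Omega$, with the following property. Let $I=[t_0-s,t_0]\subset[0,T]$, $0<s\le r_0^2$ and $\int_I\|Lu\|_2\,dt\le\eta$. If
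\[
\int_{\Omega_r(x_0)}\theta(t_0,x)\,dx\ge\epsilon
\]
for some $x_0\in\overline\Omega$ and $r>0$, then
\begin{equation}\label{claim}
r^{-4}\le C_\epsilon\,s^{-2}\Big(1+\bar D\log\frac1s\Big),\qquad\text{where }\bar D=\frac1s\int_ID\,dt.
\end{equation}
\end{prop}
\begin{proof}
We translate so that $t_0=0$, $x_0=0$, and take $A,\omega$ from Lemma \ref{weighted}. There are several parameters. First $\delta,\eta\in(0,1]$ and $K\ge2$ are fixed in Step 3. Then $M\ge4K^2$ is fixed in Step 4. Last, $\kappa$ and $N$ are fixed in Step 1. All of them depend only on $\epsilon,E,\Omega$. Up to and including \eqref{ftau}, the constants $C$ depend only on $E$ and $\Omega$.

\smallskip\noindent\emph{Step 1. A scale with little heat.}
For $\kappa\in(0,1)$ and $N\in\mathbb N$ let $R_j=\kappa^{-j}\sqrt M\,r$, $0\le j\le N$. If $R_N^2>s$, then \eqref{claim} holds with $C_\epsilon=\kappa^{-4N}M^2$. So assume $R_N^2\le s$. The intervals $J_j=(-R_j^2,-R_{j-1}^2)$, $1\le j\le N$, are disjoint. Hence $\int_{J_j}\omega\,dt\le C_0/N$ for some $j$, and we put $R=R_j\le r_0$.

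For $t\in[-R^2,0]$ we have $\io A(t)\,dx\le ER^2$ and $\|\nabla A(t)\|_2\le C_0$. By \eqref{Tr}, $\int_{\Omega_R(0)}e^{2A(t)}dx\le CR^2$. Therefore
\[
\int_{\Omega_R(0)}A(-R^2)\,dx\le E\kappa^2R^2+\Big(\int_{J_j}\omega\,dt\Big)^{1/2}\Big(\int_{J_j}\int_{\Omega_R(0)}e^{2A}dx\,dt\Big)^{1/2}\le\big(E\kappa^2+CN^{-1/2}\big)R^2.
\]
We fix $\kappa$ and $N$ so that $E\kappa^2+CN^{-1/2}\le\delta/(2M)$, and set $\rho=R/\sqrt M$. Then $r\le\rho\le\kappa^{-N}r$ and $2K\rho\le R$.

Now we pass to the functions
\[
\rho^2\theta(\rho^2t,\rho x),\qquad\rho v(\rho^2t,\rho x),\qquad g(t,x)=-\rho^3(Lu)(\rho^2t,\rho x),
\]
and call the first two $\theta$ and $v$ again. They are defined on $[-\Sigma,0]\times\Omega'$, where $\Sigma=s/\rho^2\ge M$ and $\Omega'=\Omega/\rho$. Equations \eqref{sys}, \eqref{tau}, \eqref{loc} and \eqref{gradA} hold with $g$ in place of $-Lu$. The function $\tau$ is shifted by a constant. The values of $A$, $\|\nabla A\|_2$, $\int e\,dx$, $\int\omega\,dt$ and $D$ are unchanged, and $\int\|g\|_2\,dt\le\eta$. Spatial integrals without a specified domain are now taken over $\Omega'$. Let $U_\ell=\Omega'\cap B(0,\ell)$ and $U=U_2$. Lemma \ref{ineq} applies to $U_\ell$ for $\ell\le2K$, and
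\[
\int_{U_1}\theta(0)\,dx\ge\epsilon,\qquad\int_UA(-M)\,dx\le\frac\delta2.
\]
Let $t_*\in[-\Sigma,-M]$ be the smallest time at which $\int_UA(t_*)\,dx\le\delta$. Since $A$ decreases in $t$, this inequality holds on all of $[t_*,0]$.

\smallskip\noindent\emph{Step 2. Little energy enters $U$ during $[t_*,0]$.}
Let $t\in[t_*,0]$. By \eqref{Tr}, $\int_Ue^{5A(t)}dx\le C$. Since $A^2\le\frac12(e^{2A}-1)\le Ae^{2A}\le A^{1/2}e^{5A/2}$, we get
\[
\int_UA(t)^2dx\le C\delta^{1/2},\qquad\int_{t_*}^0\int_Ue^{2A}\theta\,dx\,dt=\frac12\int_U\big(e^{2A(t_*)}-1\big)dx\le C\delta^{1/2}.
\]
By Lemma \ref{weighted} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{flux}
\int_{t_*}^0\int_U\big(\theta|v|+\theta^{3/2}\big)dx\,dt\le C\delta^{1/4}.
\end{equation}
Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Integration by parts and the trace inequality give
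\[
\Big|\int\nabla A\cdot\nabla\chi\,dx\Big|\le C\|A\|_{L^2(U)}^{1/2}\|A\|_{H^1(U)}^{1/2}\le C\delta^{1/8}.
\]
We test \eqref{loc} with $\chi$ on $[t,0]$. The last two estimates yield
\[
\int\chi\,(e(0)-e(t))\,dx=-\int\nabla A(t)\cdot\nabla\chi\,dx+\int_t^0\!\!\int(\theta v\cdot\nabla\chi+\chi v\cdot g)\,dx\,dt'\le C(\delta^{1/8}+\eta).
\]
By \eqref{gradA}, $\|v(0)-(v(t)-\nabla A(t))\|_2\le\eta$. Inserting this in $e(0)$, we find that at time $t$
\[
\int\chi v\cdot\nabla A\,dx-\frac12\int\chi|\nabla A|^2dx\ge\epsilon-\int_U\theta\,dx-C(\delta^{1/8}+\eta).
\]
Put $b=\chi A$. Since $\|\nabla b-\chi\nabla A\|_2\le C\delta^{1/4}$ and $\chi^2\le\chi$, we conclude that
\begin{equation}\label{stored}
\int v\cdot\nabla b\,dx-\frac12\int|\nabla b|^2dx\ge\epsilon-\int_U\theta\,dx-C(\delta^{1/8}+\eta)\qquad\text{on }[t_*,0].
\end{equation}

\smallskip\noindent\emph{Step 3. A weighted mean of $\tau$ grows.}
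Let $\zeta=1$ for $|x|\le2$, $\zeta=\log(2K/|x|)/\log K$ for $2\le|x|\le2K$, and $\zeta=0$ elsewhere. Then $\|\nabla\zeta\|_2^2\le2\pi/\log K$. We put
\[
f=\zeta^2+b,\qquad Z(t)=\int\zeta^2|\nabla\tau|^2dx,\qquad m(t)=\frac{\int f\tau\,dx}{\int f\,dx}.
\]
Testing \eqref{tau} with $f$ gives
\[
\int f\tau_t\,dx=\int\big(f|\nabla\tau|^2-\nabla f\cdot\nabla\tau+v\cdot\nabla f\big)dx.
\]
Here $f\ge\zeta^2$, and $\zeta=1$ on the support of $b$. Thus
\[
\int\nabla f\cdot\nabla\tau\,dx\le\frac12\|\nabla b\|_2^2+\frac12Z+4\|\nabla\zeta\|_2^2+\frac14Z,\qquad\Big|\int v\cdot\nabla\zeta^2dx\Big|\le C\|\nabla\zeta\|_2.
\]
Combining this with \eqref{stored}, we arrive at
\begin{equation}\label{ftau}
\int f\tau_t\,dx\ge\frac14Z+\epsilon-\int_U\theta\,dx-C\big(\delta^{1/8}+\eta+(\log K)^{-1/2}\big).
\end{equation}
We fix $\delta,\eta,K$ so that the last term is at most $\epsilon/2$. From now on constants may depend on $\epsilon,\delta,K$. In Steps 3 and 4 they do not depend on $M,\kappa,N$.

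On $[t_*,0]$ we have $1/C\le\int f\,dx\le C$. Write $\zeta^2=\int_2^{2K}\mathbf 1_{B(0,\ell)}\,d\nu(\ell)$ with a probability measure $\nu$. Applying \eqref{PS} on each $U_\ell$ and on $U$, we get
\[
\int\zeta^2|\tau-\tau_U|\,dx\le C\int_2^{2K}\|\nabla\tau\|_{L^2(U_\ell)}\,d\nu(\ell)\le CZ^{1/2}.
\]
Also $\int b|\tau-\tau_U|\,dx\le\|A\|_{L^2(U)}\|\tau-\tau_U\|_{L^2(U)}\le CZ^{1/2}$. Consequently,
\begin{equation}\label{poinc}
|m-\tau_U|+\|\tau-m\|_{L^4(U)}\le CZ^{1/2}.
\end{equation}
By H\"older's and Young's inequalities,
\[
\int_U\theta(1+|\tau-m|)\,dx\le\omega^{1/2}\|e^A\|_{L^4(U)}\big\|1+|\tau-m|\big\|_{L^4(U)}\le\frac\epsilon4+\frac18Z+C\omega.
\]
Since $f_t=-\chi\theta$, it follows from \eqref{ftau} that
\[
m'\int f\,dx=\int f\tau_t\,dx-\int\chi\theta(\tau-m)\,dx\ge\frac\epsilon4+\frac18Z-C\omega.
\]
Thus there is $c_1>0$ such that
\begin{equation}\label{growth}
m'\ge c_1(1+Z)-C\omega\qquad\text{on }[t_*,0].
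\end{equation}

\smallskip\noindent\emph{Step 4. We have $t_*=-\Sigma$.}
Let $Y(t)=\int_t^0(1+Z)\,dt'\ge|t|$. Since $f(0)=\zeta^2$ and $\tau\le\theta$, we have $m(0)\le C$. By \eqref{growth} and Lemma \ref{weighted}, $m\le C-c_1Y$ on $[t_*,0]$. So, if $M$ is large enough, $m\le-\frac23c_1Y$ on $[t_*,-M]$. Consider the set
\[
\mathcal B=\big\{(t,x)\in[t_*,-M]\times U:\ \tau(t,x)>-\tfrac13c_1Y(t)\big\}.
\]
On $\mathcal B$ we have $\tau-m\ge\frac13c_1Y$. Chebyshev's inequality and \eqref{poinc} give
\[
|\mathcal B|\le C\int_{t_*}^{-M}\frac Z{Y^2}\,dt\le C\int_{t_*}^{-M}\frac{-Y'}{Y^2}\,dt\le\frac CM.
\]
On the rest of $[t_*,-M]\times U$ we have $\theta\le e^{-c_1|t|/3}$. Using the $L^{3/2}$ bound in \eqref{flux}, we obtain
\[
\int_UA(t_*)\,dx\le\frac\delta2+\int_{t_*}^{-M}\!\!\int_U\theta\,dx\,dt\le\frac\delta2+Ce^{-c_1M/3}+CM^{-1/3}.
\]
We fix $M$ so large that the right-hand side is less than $\delta$. By continuity and the minimality of $t_*$, this forces $t_*=-\Sigma$.

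\smallskip\noindent\emph{Step 5. Conclusion.}
Choose $t'\in[-\Sigma,-\frac23\Sigma]$ and $t''\in[-\frac13\Sigma,0]$ at which $D\le3\bar D$. By \eqref{growth},
\[
\tfrac13c_1\Sigma\le C+m(t'')-m(t').
\]
At both times, \eqref{poinc} and \eqref{logr} give $|m-\tau_{\Omega'}|\le C(\bar D\log(1/\rho))^{1/2}$. By \eqref{entropy}, the mean $\tau_{\Omega'}$ increases by at most $S/|\Omega|$ between them. Hence
\[
\frac s{\rho^2}=\Sigma\le C+C\big(\bar D\log(1/\rho)\big)^{1/2}.
\]
As $\bar D\le S/s$ and $\log(1/\rho)\le1/\rho$, this first gives $\rho^{-2}\le Cs^{-3/2}\rho^{-1/2}$, that is, $\rho\ge s/C$. So we may replace $\log(1/\rho)$ by $C\log(1/s)$. Since $\rho\le\kappa^{-N}r$, we obtain \eqref{claim}.
\end{proof}

We turn to the higher derivatives. The cross term in the following functional reveals that the temperature damps the compression waves.
\begin{lem}\label{high}
Let $G_0=\frac12a(v,v)+\frac12\|Lu\|_2^2+\alpha\io p\theta\,dx$. Then
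\begin{equation}\label{G0}
G_0'+\alpha\io\theta p^2dx=\alpha\|\nabla\theta\|_2^2+\alpha\io Lu\cdot\nabla\theta\,dx-\int_{\partial\Omega}\gamma\,v\cdot\nabla\theta\,dS.
\end{equation}
Moreover, there are $k$ and $C_3$, depending only on $E,\Omega,\alpha,\beta,\gamma$, such that $G=1+G_0+\frac k2\|\theta\|_2^2$ satisfies
\begin{gather}
\tfrac14\big(1+a(v,v)+\|Lu\|_2^2+\|\theta\|_2^2\big)\le G\le C_3\big(1+a(v,v)+\|Lu\|_2^2+\|\theta\|_2^2\big),\label{equiv}\\
G'+\frac\alpha2\io\theta p^2dx+2\|\nabla\theta\|_2^2\le C_3\io\theta^3dx+C_3G^{1/2}\|\nabla\theta\|_2.\label{G}
\end{gather}
\end{lem}
\begin{proof}
The forcing $-\nabla\theta$ belongs to $L^2(0,T;V)$. So the energy identity for the wave equation in $D(L)\times V$ gives
\[
\frac12\ddt\big(a(v,v)+\|Lu\|_2^2\big)=-a(v,\nabla\theta)=-\alpha\io p\,(\theta_t+\theta p)\,dx-\int_{\partial\Omega}\gamma\,v\cdot\nabla\theta\,dS.
\]
On the other hand,
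\[
\ddt\io p\theta\,dx=\io p\theta_t\,dx-\io v_t\cdot\nabla\theta\,dx=\io p\theta_t\,dx+\|\nabla\theta\|_2^2+\io Lu\cdot\nabla\theta\,dx.
\]
These two identities give \eqref{G0}. By \eqref{ell} and \eqref{balance}, $\|v\|_{H^1}^2\le C(1+a(v,v))$. Hence \eqref{equiv} holds for a sufficiently large $k\ge\alpha+2$. Finally,
\[
\frac k2\ddt\|\theta\|_2^2+k\|\nabla\theta\|_2^2=-k\io\theta^2p\,dx\le\frac\alpha2\io\theta p^2dx+\frac{k^2}{2\alpha}\io\theta^3dx.
\]
Adding this to \eqref{G0} and using \eqref{bdry}, we get \eqref{G}.
\end{proof}

It remains to control $\io\theta^3dx$. Fix $t_1\in(0,T)$.
\begin{prop}\label{cubic}
There are constants $\Lambda\geq9$ and $C$, depending only on $t_1,E,S,\Omega,\alpha,\beta,\gamma$, such that the functions
\[
\lambda(t)=\Lambda\max_{[0,t]}G^{1/2},\qquad\bar D(t)=\lambda(t)\int_{t-1/\lambda(t)}^tD\,dt'
\]
satisfy $\lambda\geq9$, $\int_{t_1}^T\bar D\,dt\le S$ and
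\begin{equation}\label{cub}
C_3\io\theta^3dx\le\|\nabla\theta\|_2^2+C\lambda^2(1+\bar D\log\lambda)\qquad\text{on }[t_1,T].
\end{equation}
\end{prop}
\begin{proof}
For $r\le r_0$, cover $\Omega$ by sets $\Omega_r(x_i)$ with overlap bounded independently of $r$, and sum \eqref{GN}. If $\int_{\Omega_r(x)}\theta\,dx\le\epsilon$ for all $x\in\overline\Omega$, we get
\[
\io\theta^3dx\le C_\Omega\epsilon\|\nabla\theta\|_2^2+C_\Omega\epsilon^2Er^{-4}.
\]
Fix $\epsilon=1/(C_3C_\Omega)$, take $\eta$ and $C_\epsilon$ from Proposition \ref{nonconc}, and let $\Lambda=2\max\{1/\eta,\,r_0^{-2},\,1/t_1\}$. For $t\in[t_1,T]$ put $s=1/\lambda(t)$. By \eqref{equiv}, $s\le\min\{r_0^2,t_1\}$ and $\int_{t-s}^t\|Lu\|_2\,dt'\le2/\Lambda\le\eta$. Define $r$ by
\[
r^{-4}=2C_\epsilon\lambda^2(1+\bar D\log\lambda).
\]
Then $r\le r_0$, and Proposition \ref{nonconc} shows that $\int_{\Omega_r(x)}\theta(t)\,dx<\epsilon$ for every $x$. This proves \eqref{cub}.

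Next, for fixed $t'$ let $J=\{t\in[t_1,T]:t'\le t\le t'+1/\lambda(t)\}$. If $J$ is nonempty and $t''=\max J$, then $\int_J\lambda\,dt\le(t''-t')\lambda(t'')\le1$, because $\lambda$ is nondecreasing. Fubini's theorem and \eqref{entropy} give $\int_{t_1}^T\bar D\,dt\le S$.
\end{proof}

We can now prove the main estimate.
\begin{tw}\label{apriori}
For all $t\in[0,T]$ we have
\[
\|u(t)\|_{H^2}+\|u_t(t)\|_{H^1}+\|\theta(t)\|_{H^1}\le C_1e^{C_2t}.
\]
The constants depend on the data, the coefficients, $\Omega$, $t_1$ and $\max_{[0,t_1]}G$, but not on $T$.
\end{tw}
\begin{proof}
By \eqref{G} and \eqref{cub},
\begin{equation}\label{Gfinal}
G'+\tfrac12\|\nabla\theta\|_2^2\le C\lambda^2(1+\bar D\log\lambda)\qquad\text{on }[t_1,T].
\end{equation}
Hence
\[
\lambda(t)^2\le y(t):=\lambda(t_1)^2+C\int_{t_1}^t\lambda^2(1+\bar D\log\lambda)\,dt',
\]
and $(\log y)'\le C+C\bar D\log y$. Since $\int\bar D\,dt\le S$, Gronwall's lemma yields $\log y(t)\le e^{CS}(\log y(t_1)+Ct)$. So $G$ grows at most exponentially. By \eqref{equiv}, \eqref{ell} and $\|u(t)\|_2\le\|u_0\|_2+\sqrt{2E}\,t$, the same is true of $\|u\|_{H^2}$, $\|v\|_{H^1}$ and $\|\theta\|_2$.

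Finally, test the heat equation with $-\Delta\theta$ and use Agmon's inequality $\|\theta\|_\infty^2\le C\|\theta\|_2\|\theta\|_{H^2}$. This gives
\[
\ddt\|\nabla\theta\|_2^2+\|\Delta\theta\|_2^2\le\|\theta p\|_2^2\le\|\Delta\theta\|_2^2+C(1+\|p\|_2^4)\|\theta\|_2^2,
\]
and the bound for $\nabla\theta$ follows by integration.
\end{proof}

\section{Existence of solutions}\label{sec4}
We construct local solutions, check that their temperature is positive, and continue them by Theorem \ref{apriori}. We use the standard estimates of the Neumann heat semigroup: for $0<t\le1$ and $1\le q\le q'\le\infty$,
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_{q'}+t^{1/2}\|\nabla e^{t\Delta}f\|_{q'}\le Ct^{-(1/q-1/q')}\|f\|_q.
\end{equation}

\subsection{Local problem}
\begin{prop}\label{local}
For every $R\geq1$ there is $T\in(0,1]$ such that \eqref{eq} has a solution on $[0,T]$ whenever the data are as in Definition \ref{def} and $\|u_0\|_{H^2}+\|v_0\|_{H^1}+\|\theta_0\|_{H^1}\le R$.
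\end{prop}
\begin{proof}
We equip $X_T$ with the sum of its three norms. Given $\vartheta\in X_T$, we have $\nabla\vartheta\in L^2(0,T;V)$. So the problem $u_{tt}+Lu=-\nabla\vartheta$ with data $(u_0,v_0)$ has a unique solution with the regularity required in Definition \ref{def}, and
\[
\sup_{[0,T]}\|u_t\|_{H^1}\le C(R+\|\vartheta\|_{X_T}).
\]
Let $\theta\in X_T$ solve $\theta_t-\Delta\theta=-\vartheta\dv u_t$, $\theta(0)=\theta_0$. Agmon's inequality gives $\|\vartheta\|_{L^2(0,T;L^\infty)}\le CT^{1/4}\|\vartheta\|_{X_T}$. By maximal $L^2$ regularity,
\[
\|\theta\|_{X_T}\le CR+CT^{1/4}\|\vartheta\|_{X_T}(R+\|\vartheta\|_{X_T}).
\]
In the same way, two functions $\vartheta_1,\vartheta_2$ satisfy
\[
\|\theta_1-\theta_2\|_{X_T}\le CT^{1/4}(R+\|\vartheta_1\|_{X_T}+\|\vartheta_2\|_{X_T})\|\vartheta_1-\vartheta_2\|_{X_T}.
\]
Here $C$ is independent of $T\le1$. For small $T=T(R)$, the map $\vartheta\mapsto\theta$ is a contraction of the ball of radius $2CR$ in $X_T$.
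\end{proof}

\subsection{Positivity of the temperature}
\begin{prop}\label{pos}
For every solution on $[0,T]$ there is $\hat\theta>0$ such that $\theta\ge\hat\theta$ almost everywhere in $[0,T]\times\Omega$.
\end{prop}
\begin{proof}
Let $z\in X_T$ solve $z_t-\Delta z=-p$, $z(0)=0$. Since $p\in L^\infty(0,T;L^2)$, the function $z$ is bounded by \eqref{heat}. Also $\nabla z\in L^4((0,T)\times\Omega)$. Hence $\vartheta=\tilde\theta e^z$ lies in $X_T$, and
\[
\vartheta_t-\Delta\vartheta=-p\vartheta-\vartheta|\nabla z|^2\le-p\vartheta.
\]
The function $y=(\vartheta-\theta)_+$ vanishes at $t=0$ and satisfies
\[
\frac12\ddt\|y\|_2^2+\|\nabla y\|_2^2\le\|p\|_2\|y\|_4^2\le\|\nabla y\|_2^2+C\|y\|_2^2.
\]
Thus $y=0$ and $\theta\ge\tilde\theta e^z$.
\end{proof}

\subsection{Continuation}
\begin{tw}\label{exist}
Problem \eqref{eq} has a solution on $[0,T]$ for every $T>0$. It satisfies the bounds stated in Theorem \ref{main}.
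\end{tw}
\begin{proof}
By Propositions \ref{local} and \ref{pos}, the construction can be restarted from any time. This gives a solution on a maximal interval $[0,T_{\max})$. Fix $t_1\in(0,T_{\max})$. Theorem \ref{apriori} applies on $[0,T]$ for each $T\in(t_1,T_{\max})$, with constants independent of $T$. If $T_{\max}$ were finite, the norms in Proposition \ref{local} would stay bounded as $t\to T_{\max}$. We could then extend the solution beyond $T_{\max}$. Hence $T_{\max}=\infty$.
\end{proof}

\section{Uniqueness of solutions}\label{sec5}
The following statement completes the proof of Theorem \ref{main}. The argument is that of \cite[Section 5]{BC}, with two-dimensional embeddings.
\begin{tw}
Two solutions of \eqref{eq} with the same data coincide.
\end{tw}
\begin{proof}
Let $u=u_1-u_2$, $v=u_t$ and $\theta=\theta_1-\theta_2$ be the differences of two solutions, and let $p_1=\dv u_{1,t}$. Then $v_t+Lu=-\nabla\theta$ and $\theta_t-\Delta\theta=-\theta p_1-\theta_2\dv v$. For $y=\|v\|_2^2+a(u,u)+\|\theta\|_2^2$ we obtain
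\begin{align*}
\frac12y'+\|\nabla\theta\|_2^2&=\io\big(-v\cdot\nabla\theta-\theta^2p_1+\theta_2v\cdot\nabla\theta+\theta v\cdot\nabla\theta_2\big)dx\\
&\le C\big(1+\|p_1\|_2+\|\theta_2\|_\infty+\|\nabla\theta_2\|_4\big)\,y^{1/2}\|\theta\|_{H^1}\\
&\le\|\nabla\theta\|_2^2+C\big(1+\|p_1\|_2^2+\|\theta_2\|_{H^2}^2\big)y.
\end{align*}
The coefficient of $y$ is integrable in time and $y(0)=0$. So $v=0$ and $\theta=0$, and then $u=0$.
\end{proof}

\section{Convergence to equilibrium}\label{sec6}
In this section $\Omega$ is a torus or $\gamma=0$. For $\phi\in V$ we have $\Pi\phi=\nabla\psi$, where $\psi\in H^2_N$ and $\Delta\psi=\dv\phi$. So $\Pi$ maps $V$ into $V$, and for $\phi,\phi'\in V$
\[
a(\Pi\phi,\phi')=\alpha\io\dv\phi\dv\phi'\,dx=a(\phi,\Pi\phi').
\]
Thus $\Pi$ commutes with $L$. As in \cite{Six,Bies}, it follows that $(\Pi u,\theta)$ is a solution of \eqref{eq} and that $u-\Pi u$ is a free wave. We may therefore assume that $u=\Pi u$. Then $\theta_\infty=E/|\Omega|$, and
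\[
a(v,v)=\alpha\|p\|_2^2,\qquad\|v\|_{H^1}\le C\|p\|_2,\qquad\|u\|_{H^2}\le C\|Lu\|_2.
\]
We shall use the usual multiplier $X=a(u,v)=\io Lu\cdot v\,dx$, for which
\begin{equation}\label{X}
|X|\le C\|Lu\|_2\|p\|_2,\qquad X'=\alpha\|p\|_2^2-\|Lu\|_2^2-\io Lu\cdot\nabla\theta\,dx.
\end{equation}
Let $\lambda$ and $\bar D$ be as in Proposition \ref{cubic}, with $t_1=1$. Constants may depend on the solution but not on $t$.

First we show that the temperature is bounded above and below whenever little entropy is being produced. Put $\theta_-=\exp((\log\theta_0)_\Omega)$.
\begin{lem}\label{quiet}
For $t\ge2$ we have $\|\nabla\theta(t)\|_4\le C\lambda(t)^3$. Moreover, there is $c_0>0$ such that if $t\geq2$ and $D(t)\log\lambda(t)<c_0$, then $\theta_-/4\le\theta(t,\cdot)\le4\theta_\infty$.
\end{lem}
\begin{proof}
Let $\lambda=\lambda(t)$. On $[0,t]$ we have $\|\theta p\|_1\le C\lambda^2$. Duhamel's formula on unit intervals and \eqref{heat} with $(q,q')=(1,6)$ give $\|\theta\|_6\le C\lambda^2$ on $[t-1,t]$. So $\|\theta p\|_{3/2}\le C\lambda^3$ there. Using \eqref{heat} with $(q,q')=(\frac32,4)$, where the singularity $t^{-11/12}$ is integrable, we get $\|\nabla\theta(t)\|_4\le C\lambda^3$.

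By Morrey's inequality, the oscillation of $\theta(t)$ on any $B=\Omega_r(x)$ with $r=c\lambda^{-6}$ is at most $\theta_-/4$, if $c$ is small. By \eqref{entropy} and Jensen's inequality, $\theta_-\le\exp(\tau_\Omega(t))\le\theta_\infty$. Hence, if $\theta(t,x)\notin[\theta_-/4,4\theta_\infty]$, then $|\tau_B-\tau_\Omega|\ge\log2$. Now \eqref{logr} gives $D\log\lambda\ge c_0$.
\end{proof}

\begin{prop}\label{unif}
The function $G$ is bounded on $[0,\infty)$, and $1/C\le\theta\le C$ for $t\ge2$.
\end{prop}
\begin{proof}
Let $\mathcal G=G+\sigma X$, where $0<\sigma\le\theta_-/16$ is so small that $G/2\le\mathcal G\le2G$. Let $t\ge2$.

Suppose that $D\log\lambda<c_0$. Lemma \ref{quiet} gives $\theta_-/4\le\theta\le4\theta_\infty$, and so $\|\nabla\theta\|_2^2\le16\theta_\infty^2D\le C$. By \eqref{G} and \eqref{X},
\[
\mathcal G'\le-\frac{\alpha\theta_-}{16}\|p\|_2^2-\sigma\|Lu\|_2^2+CG^{1/2}+C\le-c\,\mathcal G+C.
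\]
Suppose instead that $D\log\lambda\ge c_0$. Then \eqref{Gfinal} and \eqref{X} give
\[
\mathcal G'+c\,\mathcal G\le C\lambda^2(1+\bar D\log\lambda)\le C\lambda^2(D+\bar D)\log\lambda.
\]
In both cases $\mathcal G'+c\,\mathcal G\le C+C\lambda^2(D+\bar D)\log\lambda$. Consequently,
\[
\lambda(t)^2\le y(t):=C+C\int_2^t\lambda^2(D+\bar D)\log\lambda\,dt',\qquad(\log\log y)'\le C(D+\bar D).
\]
Since $\int_2^\infty(D+\bar D)\,dt\le2S$, the function $\lambda$ is bounded.

The upper bound for $\theta$ now follows from Lemma \ref{quiet} and \eqref{balance}. For the lower bound, note that $\tau_t-\Delta\tau\ge-p$ and $\|\tau\|_1\le2E-\io\log\theta_0\,dx$. By Duhamel's formula and \eqref{heat}, $\tau(t)\ge-C\|\tau(t-1)\|_1-C\sup_{t'\geq0}\|p(t')\|_2\ge-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
The lower bound for $\theta$ follows from Propositions \ref{pos} and \ref{unif}. Let $t\ge2$. By \eqref{balance},
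\[
H:=\theta_\infty\io\log\frac{\theta_\infty}\theta\,dx=\frac12\|v\|_2^2+\frac12a(u,u)+\io\Big(\theta-\theta_\infty-\theta_\infty\log\frac\theta{\theta_\infty}\Big)dx.
\]
By Proposition \ref{unif}, the last integral is comparable to $\|\theta-\theta_\infty\|_2^2$, and $H'=-\theta_\infty D\le-c\|\nabla\theta\|_2^2$. Since $\io p\,dx=0$, we may replace $\theta$ by $\theta-\theta_\infty$ in the cross term of $G_0$. We choose first $\sigma$ small and then $N$ large. Then $\Psi=G_0+\sigma X+NH$ is comparable to $\|p\|_2^2+\|Lu\|_2^2+\|\theta-\theta_\infty\|_2^2$, and by \eqref{G0} and \eqref{X}
\[
\Psi'\le-c\big(\|p\|_2^2+\|Lu\|_2^2+\|\nabla\theta\|_2^2\big).
\]
The energy balance gives $0\le\theta_\infty-\theta_\Omega\le\min\{\theta_\infty,\,C(\|p\|_2^2+\|Lu\|_2^2)\}$. Together with the Poincar\'e inequality, this yields
\[
\|\theta-\theta_\infty\|_2^2\le C\big(\|p\|_2^2+\|Lu\|_2^2+\|\nabla\theta\|_2^2\big).
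\]
Hence $\Psi'\le-c\Psi$, and $\|u\|_{H^2}$, $\|u_t\|_{H^1}$, $\|\theta-\theta_\infty\|_2$ decay exponentially. Finally, for $t\ge3$, \eqref{heat} gives
\[
\|\nabla\theta(t)\|_2\le C\|\theta(t-1)-\theta_\infty\|_2+C\sup_{[t-1,t]}\|\theta p\|_2\le Ce^{-ct}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec7}
In two dimensions the minimal model has no finite-time singularities, on the torus and for a body sliding along a wall of any finite tangential stiffness. Two parts of the question raised in \cite{BC} are not answered here.

The first is the clamped body, $u=0$ on $\partial\Omega$. Lemma \ref{weighted} and Proposition \ref{nonconc} remain valid for it, since the only boundary conditions they use are $u_t\cdot n=0$ and $\partial_n\theta=0$. The obstacle is Lemma \ref{high}. The field $\nabla\theta$ does not vanish on the boundary, and \eqref{G0} acquires the term $\beta\int_{\partial\Omega}\curl u_t\,(\nabla\theta\cdot n^\perp)\,dS$, which we are not able to control. Accordingly, our constants are not uniform as $\gamma\to\infty$.

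The second is dimension three. The proof of Lemma \ref{weighted} works in every dimension. However, the energy is then supercritical, and neither Trudinger's inequality for $A$ nor the logarithmic cut-off is available. Whether large three-dimensional solutions can blow up remains open.

\end{document}
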